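\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\hmu{\widehat\mu}
\newcommand\hXi{\widehat\Xi}
\newcommand\gs{\gamma_*}
\newcommand\mh{m^{-1/2}}
\newcommand\cF{\mathcal F}
\newcommand\ji{^{(j,i)}}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\one[1]{\boldsymbol 1\{#1\}}
\newcommand\norm[1]{\|#1\|}
\newcommand\arc{\frac{|\mathrm dz|}{2\pi\mh}}

\title[Fluctuations in lattice Crump--Mode--Jagers processes]
{A short proof of the fluctuation trichotomy for lattice
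Crump--Mode--Jagers processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a supercritical Crump--Mode--Jagers process in discrete time, with
growth rate $m$ and with $\hmu(z)$ the generating function of the mean
offspring numbers. Janson showed that the fluctuations of its age
distribution are normal, normal on a larger scale, or oscillating, according
to the position of the roots of $\hmu(z)=1$ relative to the circle
$|z|=\mh$.

We give a short proof of all three cases. The generating function of the
births is a random analytic function divided by $1-\hmu(z)$. The residue
theorem, applied to each realization, gives both the law of large numbers and
the oscillating case. The two normal cases follow together from Lindeberg's
theorem for independent summands. No operator theory, martingale theory or
earlier limit theorem for branching processes is used.

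We also correct the value of one expectation in the oscillating case.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let a population descend from one ancestor, born at time $0$, and let each
individual have $N_k$ children at age $k=1,2,\dots$. The numbers $N_k$ may
depend on each other, but different individuals use independent copies of the
sequence $\Xi=(N_k)_k$. This is the lattice Crump--Mode--Jagers process; see
\cite{Jagers} for background. In the supercritical case, the number $Z_n$ of
individuals born by time $n$ grows like $m^n$ for some $m>1$, and the
proportion that have reached age $k$ tends to $m^{-k}$.

Janson \cite{Janson} determined the asymptotics of the errors
$Z_{n-k}-m^{-k}Z_n$. There are three cases, stated below as Theorems
\ref{T1}--\ref{T3}; for the analogous phenomenon in Markov branching processes,
see \cite[Section VIII.3]{AH}. His proof is based on a spectral analysis of an
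operator on a weighted sequence space. He obtains the first normal case in two
ways, and the second one from a martingale central limit theorem.

Iksanov, Kolesko and Meiners \cite{IKM} later proved a far more general
theorem, which includes non-lattice processes; an earlier general limit theorem
is due to Jagers and Nerman \cite{JN}. The method of \cite{IKM} has been carried
over to several types, in discrete time by Kolesko and Sava-Huss \cite{KS} and
in general by Kolesko, Ko{\l}odziejska and Meiners \cite{KKM}. It expands the
mean, attaches a martingale to each large term of the expansion, and writes
what remains as a process counted with a centred characteristic. This
remainder is treated by a martingale central limit theorem together with the
laws of large numbers of Nerman \cite{Nerman} and Gatzouras \cite{Gatzouras}.

Our aim is to show that Janson's theorems need much less. The proof has three
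parts.
\begin{enumerate}
\item[(i)] The generating function of the births equals $W(z)/(1-\hmu(z))$,
where $W$ is a random analytic function in $|z|<\mh$ (Lemma \ref{LW}).
\item[(ii)] The residue theorem is applied to this random function itself, not
only to its mean. One estimate (Lemma \ref{Lres}) then gives the law of large
numbers and the oscillating case, both almost surely and in $L^2$.
\item[(iii)] To study time $n$, we stop at time $\lfloor\sqrt n\rfloor$ and
replace all later cohort sizes by values predicted at that time. This leaves a
sum of conditionally independent variables, and both normal cases follow with
no truncation or iterated limit (Lemma \ref{LCLT}).
\end{enumerate}
Beyond standard facts on weak convergence, we quote only the residue theorem,
Parseval's formula and Lindeberg's central limit theorem.

\begin{remark}
Several ingredients are borrowed. The coefficients of $W$ and their $L^2$
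bound appear in \cite[Section 3]{Janson}, and the values of $W$ at the roots in
\cite[Section 9]{Janson}. Predicted cohort sizes are used in
\cite[Lemma 4.1]{Janson}, for a bounded number of recent cohorts, which does not
reach the boundary case; the device goes back to Anscombe \cite{Anscombe}.
Conditional use of Lindeberg's theorem is common for branching processes, see
e.g.\ \cite{RSZ}. The reduction to a centred characteristic is the strategy of
\cite{IKM,KS}, and those papers contain central limit theorems of the same type
as Lemma \ref{LCLT}. Expanding the \emph{mean} by its poles is classical renewal
theory \cite[Chapters XI and XIII]{Feller}; see also \cite{KMT}. Our
contribution is the way these are combined in (ii) and (iii). We claim nothing
about the non-lattice case.
\end{remark}

\section{Assumptions and main results}\label{S:main}

Write $N:=\sum_kN_k\le\infty$ and $\mu_k:=\E N_k$, and let
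\begin{equation}
\hXi(z):=\sum_k N_kz^k,\qquad \hmu(z):=\sum_k\mu_kz^k,\qquad
D(z):=\hXi(z)-\hmu(z).
\end{equation}
Throughout, the lattice has span one, i.e., $\gcd\{k:\mu_k>0\}=1$, and the
hypotheses of \cite{Janson} are in force:
\begin{enumerate}
\item[(A1)] $\E N>1$.
\item[(A2)] $N_0=0$.
\item[(A3)] $N\ge1$ a.s.
\item[(A4)] Individuals never die.
\item[(A5)] $\hmu(1/m)=1$ for some $m>1$.
\item[(A6)] $\E[\hXi(r)^2]<\infty$ for some $r>\mh$.
\end{enumerate}
We may take $r\le1$. By (A6), $\hmu$ and (a.s.) $D$ are analytic in $|z|<r$,
and there
\begin{equation}
\Sigma(z):=\E|D(z)|^2<\infty .
\end{equation}

A \emph{root} is a solution of $\hmu(z)=1$ with $|z|<r$. Let $\gs$ be the least
modulus of a root other than $1/m$, with $\gs:=\infty$ if there is none. When
$\gs\le\mh$, we denote the roots of modulus $\gs$ by
$\gamma_1,\dots,\gamma_q$, and assume as in \cite{Janson} that they are simple:
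\begin{equation}\label{simple}
\hmu'(\gamma_p)\ne0,\qquad p=1,\dots,q.
\end{equation}

With $Z_n:=0$ for $n<0$, the fluctuations are
\begin{equation}
X_{n,k}:=Z_{n-k}-m^{-k}Z_n,\qquad \vec X_n:=(X_{n,k})_{k\ge0}.
\end{equation}
For $R>0$, let $\ell^2_R$ be the Hilbert space of sequences $(x_k)_{k\ge0}$ with
squared norm $\sum_kR^{2k}|x_k|^2<\infty$. The following are Theorems 2.1--2.3
of \cite{Janson}, with one correction explained in Remark \ref{Rmean}.

\begin{theorem}\label{T1}
Suppose that $\gs>\mh$. Then
\begin{equation}
\vec X_n/\sqrt{Z_n}\dto(\zeta_k)_{k\ge0},
\end{equation}
in the sense of finite-dimensional distributions and in $\ell^2_R$ for every
$R<m^{1/2}$. The limit is centred Gaussian, and for every finite real sequence
$(a_k)$,
\begin{equation}\label{var1}
\Var\Bigl(\sum_ka_k\zeta_k\Bigr)=\frac{m-1}m\oint_{|z|=\mh}
\frac{\bigl|\sum_ka_k(z^k-m^{-k})\bigr|^2}{|1-z|^2\,|1-\hmu(z)|^2}\,
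\Sigma(z)\arc .
\end{equation}
For $k\ge1$, $\zeta_k$ is degenerate if and only if\/ $\Xi$ is deterministic.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $\gs=\mh$ and that \eqref{simple} holds. Then
\begin{equation}
\vec X_n/\sqrt{nZ_n}\dto(\zeta_k)_{k\ge0},
\end{equation}
in the same two senses. The limit is centred Gaussian, and for every finite real
sequence $(a_k)$,
\begin{equation}\label{var2}
\Var\Bigl(\sum_ka_k\zeta_k\Bigr)=(m-1)\sum_{p=1}^q
\frac{\bigl|\sum_ka_k(\gamma_p^k-m^{-k})\bigr|^2}
{|1-\gamma_p|^2\,|\hmu'(\gamma_p)|^2}\,\Sigma(\gamma_p).
\end{equation}
For $k\ge1$, $\zeta_k$ is degenerate if and only if every $\hXi(\gamma_p)$ is
deterministic.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that $\gs<\mh$ and that \eqref{simple} holds. Then the vectors
$\vec u_p:=(\gamma_p^k-m^{-k})_{k\ge0}$ are linearly independent, and there are
complex random variables $U_1,\dots,U_q$ such that, for every $R<m^{1/2}$,
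\begin{equation}\label{osc}
\gs^n\vec X_n-\sum_{p=1}^q\bigl(\bar\gamma_p/|\gamma_p|\bigr)^nU_p\vec u_p\to0
\end{equation}
a.s.\ in $\ell^2_R$ and in $L^2(\ell^2_R)$. Moreover,
\begin{equation}\label{EU}
\E U_p=\frac1{\gamma_p(1-\gamma_p)\hmu'(\gamma_p)},
\end{equation}
and $U_p$ is degenerate if and only if\/ $\hXi(\gamma_p)$ is deterministic.
\end{theorem}

\begin{remark}\label{Rmean}
The version of \cite{Janson} that we cite has $\E U_p=0$ in place of
\eqref{EU}. This is a slip: it overlooks the contribution $W(0)=1$ of the
ancestor. For example, let $N_1=1$, $N_2=6$ and $N_k=0$ otherwise. Then $m=3$,
$\gamma_1=-1/2$ and $X_{n,1}=-(1+2(-2)^n)/9$. Thus \eqref{osc} forces
$U_1=4/15$, in agreement with \eqref{EU}.
\end{remark}

\subsection{More notation}
For a power series $F$, we write $[z^n]F$ for its $n$th coefficient, and define
\begin{equation}
c_n(F):=[z^n]\frac{F(z)}{1-\hmu(z)},\qquad
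\norm F_\rho:=\max_{|z|\le\rho}|F(z)|.
\end{equation}
The letter $C$ stands for deterministic constants. They may depend on the law of
the process and on the radii $\rho$ and $R$, but not on $n$, $j$, $k$ or $F$.
Limits are taken as $n\to\infty$ unless we say otherwise.

\section{Preliminaries}\label{S:prel}

Let $B_j$ be the number of individuals born at time $j$. We construct the
process from independent copies $\Xi\ji$ of $\Xi$, $j\ge0$, $i\ge1$, giving the
life $\Xi\ji$ to the $i$th individual born at time $j$ if $i\le B_j$. For any
function $f$ of a life, $f\ji$ is its value at $\Xi\ji$. Thus $B_0=1$ and
\begin{equation}\label{rec}
B_n=\sum_{j<n}\sum_{i\le B_j}N_{n-j}\ji,\qquad n\ge1.
\end{equation}
Let $\cF_j$ be generated by the lives with first index strictly less than $j$.
Then $B_j$ and $Z_j$ are $\cF_j$-measurable. Hence
$\E B_n=\sum_{k=1}^n\mu_k\E B_{n-k}$ for $n\ge1$, and induction with (A5) gives
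\begin{equation}\label{EB}
\E B_n\le m^n .
\end{equation}

All second moments below are computed by the following form of Wald's identity.
Let $f_0,\dots,f_n$ be centred, square integrable functions of a life, and let
$\varepsilon_{j,i}\in\{0,\pm1\}$ be $\cF_j$-measurable, with
$\E\sum_i|\varepsilon_{j,i}|<\infty$. The variables $\varepsilon_{j,i}f_j\ji$ are
centred and orthogonal: in a product of two of them, one of the two lives is
independent of the other three factors. Therefore their sum is centred, and
\begin{equation}\label{wald}
\E\Bigl|\sum_{j=0}^n\sum_i\varepsilon_{j,i}f_j\ji\Bigr|^2
=\sum_{j=0}^n\E\Bigl[\sum_i|\varepsilon_{j,i}|\Bigr]\E|f_j|^2 .
\end{equation}

Define the power series
\begin{equation}\label{W}
W(z):=1+\sum_{j\ge0}z^j\sum_{i\le B_j}D\ji(z),\qquad
h_k(z):=\frac{z^k-m^{-k}}{1-z}.
\end{equation}
Note that
\begin{equation}\label{hk}
h_k(1/m)=0,\qquad\text{and}\qquad
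\norm{h_k}_\rho\le C\rho^k\quad\text{if }1/m<\rho<1.
\end{equation}

\begin{lemma}\label{LW}
For all $n,k\ge0$,
\begin{equation}\label{key}
B_n=c_n(W),\qquad X_{n,k}=c_n(h_kW).
\end{equation}
The series $W$ is a.s.\ analytic in $|z|<\mh$, and $\norm W_\rho\in L^2$ for
every $\rho<\mh$. For $|z|<\mh$,
\begin{equation}\label{momW}
\E W(z)=1,\qquad \E|W(z)-1|^2=\Sigma(z)\sum_{j\ge0}|z|^{2j}\E B_j<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $B(z):=\sum_nB_nz^n$. As an identity of formal series, \eqref{rec} reads
\[
B(z)=1+\sum_jz^j\sum_{i\le B_j}\hXi\ji(z)=W(z)+\hmu(z)B(z).
\]
Thus $B=W/(1-\hmu)$. Since $\sum_nZ_nz^n=B(z)/(1-z)$, we also have
$\sum_nX_{n,k}z^n=h_k(z)B(z)$. This proves \eqref{key}.

Next, $W(z)=1+\sum_{j,k}W_{j,k}z^{j+k}$, where
$W_{j,k}:=\sum_{i\le B_j}(N_k\ji-\mu_k)$. Since $N_k\le r^{-k}\hXi(r)$, we get
$\E W_{j,k}^2\le Cm^jr^{-2k}$ from \eqref{wald}, \eqref{EB} and (A6). By
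Minkowski's inequality, $\sum_{j,k}|W_{j,k}|\rho^{j+k}\in L^2$ for $\rho<\mh$.
Hence $W$ is analytic and $\norm W_\rho\in L^2$. Moreover, the sum over $j$ in
\eqref{W} converges in $L^2$, so \eqref{momW} follows from \eqref{wald}.
\end{proof}

\begin{lemma}\label{Lres}
Let $0<\rho<r$. Suppose that no root has modulus $\rho$, and that the roots in
$|z|<\rho$ are simple. If $F$ is analytic in a neighbourhood of $|z|\le\rho$,
then
\begin{equation}\label{res}
\Bigl|c_n(F)-\sum_{\gamma}\frac{F(\gamma)}{\gamma\hmu'(\gamma)}\,\gamma^{-n}\Bigr|
\le C\rho^{-n}\norm F_\rho,\qquad n\ge0,
\end{equation}
where the sum is over the roots with $|\gamma|<\rho$.
\end{lemma}

\begin{proof}
By the residue theorem, the difference on the left equals
\[
\frac1{2\pi\ii}\oint_{|z|=\rho}\frac{F(z)}{1-\hmu(z)}\,\frac{\mathrm dz}{z^{n+1}},
\]
and $|1-\hmu|$ is bounded away from $0$ on the circle.
\end{proof}

The root $1/m$ is simple, since $\hmu'(1/m)>0$. If $|z|\le1/m$, then
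$\hmu(z)=\sum_k\mu_km^{-k}(mz)^k$ is an average of points in the closed unit
disc. It equals $1$ only if $(mz)^k=1$ whenever $\mu_k>0$, which means $z=1/m$
because the span is one. As roots are isolated, $\gs>1/m$.

\begin{lemma}\label{LLN}
The variables $A_n:=m^{-n}B_n$ converge a.s.\ and in $L^2$ to a limit $A$.
Furthermore, $A>0$ and $m^{-n}Z_n\to\frac m{m-1}A$ a.s.
\end{lemma}

\begin{proof}
Take $1/m<\rho<\min(\gs,\mh)$. Lemma \ref{Lres} with $F=W$ gives
\[
|A_n-A|\le C(m\rho)^{-n}\norm W_\rho,\qquad A:=mW(1/m)/\hmu'(1/m).
\]
This proves the convergence of $A_n$, and hence of
$m^{-n}Z_n=\sum_{k=0}^nm^{-k}A_{n-k}$.

Let $s:=\PP(A=0)$. By \eqref{momW}, $\E A>0$, so $s<1$. The $N$ children of the
ancestor start independent, time-shifted copies of the process, and if
$Z_n=o(m^n)$, then the same holds for each copy. Thus $s\le\E s^N$. But (A1) and
(A3) imply $\E s^N<s$ when $0<s<1$. Hence $s=0$.
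\end{proof}

\section{A normal convergence result}\label{S:clt}

A \emph{characteristic} is a sequence $\chi=(\chi(\ell))_{\ell\ge0}$ of real
functions of a life. The population counted with $\chi$ is
\begin{equation}
Z_n^\chi:=\sum_{j=0}^n\sum_{i\le B_j}\chi\ji(n-j).
\end{equation}

We use Lindeberg's theorem \cite[Theorem 3.4.10]{Durrett} in the following form.
For each $n$, let $(Y_{n,\alpha})_\alpha$ be finitely many independent centred
variables. If $\sum_\alpha\E Y_{n,\alpha}^2\to v<\infty$ and
$\sum_\alpha\E[Y_{n,\alpha}^2;|Y_{n,\alpha}|>\delta]\to0$ for every $\delta>0$,
then $\sum_\alpha Y_{n,\alpha}\dto N(0,v)$. (The case $v=0$ is trivial.)

\begin{lemma}\label{LCLT}
Let $d\in\{0,1\}$, let $\chi$ be a characteristic with $\E\chi(\ell)=0$ for all
$\ell$, and put
\[
Q_n:=n^{-d}\sum_{\ell=0}^nm^{-\ell}\chi(\ell)^2,\qquad Q^*:=\sup_{n\ge1}Q_n .
\]
If\/ $\E Q^*<\infty$ and $\E Q_n\to\sigma^2$, then
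\begin{equation}\label{clt}
Z_n^\chi/\sqrt{n^dZ_n}\dto N\bigl(0,\tfrac{m-1}m\sigma^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppressing $n\ge2$ in the notation, let
\[
K:=\lfloor\sqrt n\rfloor,\qquad Y_j:=(n^dm^n)^{-1/2}\chi(n-j),\qquad
v_j:=m^j\E Y_j^2 .
\]
Then $\sum_{j=0}^nm^jY_j^2=Q_n\le Q^*$, and $\sum_{j=0}^nv_j\to\sigma^2$. Since
$K=o(n)$,
\begin{equation}\label{vj}
\sum_{j=K}^nv_j=(1-K/n)^d\E Q_{n-K}\to\sigma^2,
\qquad\text{and thus}\qquad\sum_{j<K}v_j\to0.
\end{equation}
We compare $S_n:=(n^dm^n)^{-1/2}Z_n^\chi=\sum_{j=0}^n\sum_{i\le B_j}Y_j\ji$ with
\[
T_n(t):=\sum_{j=K}^n\sum_{i\le tm^j}Y_j\ji,\qquad t\ge0.
\]

First, apply \eqref{wald} with
$\varepsilon_{j,i}=\one{i\le B_j}-\one{j\ge K,\ i\le A_Km^j}$. By \eqref{EB},
\eqref{vj} and Lemma \ref{LLN},
\begin{equation}\label{freeze}
\E|S_n-T_n(A_K)|^2\le\sum_{j<K}v_j
+\sum_{j=K}^n\bigl(\E|A_j-A_K|+m^{-K}\bigr)v_j\to0 .
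\end{equation}

Second, let $t_n\to t$ be non-negative numbers. Then $T_n(t_n)$ is a sum of
independent centred variables, with variance
$\sum_{j=K}^n\lfloor t_nm^j\rfloor m^{-j}v_j\to t\sigma^2$ by \eqref{vj}. For
$j\ge K$ we have $Y_j^2\le m^{-K}Q^*$, and so, for every $\delta>0$,
\[
\sum_{j=K}^n\lfloor t_nm^j\rfloor\E[Y_j^2;|Y_j|>\delta]
\le t_n\E[Q^*;Q^*>\delta^2m^K]\to0 .
\]
Thus Lindeberg's theorem applies. In terms of
$\varphi_n(t,u):=\E e^{\ii uT_n(t)}$, it yields
\begin{equation}\label{cf}
\varphi_n(t_n,u_n)\to e^{-tu^2\sigma^2/2}
\qquad\text{whenever }(t_n,u_n)\to(t,u).
\end{equation}

Finally, let $L_n:=(m^n/Z_n)^{1/2}$. By Lemma \ref{LLN}, $L_n\to L\in(0,\infty)$
a.s., with $AL^2=(m-1)/m$. The variables $A_K$ and $L_K$ are $\cF_K$-measurable,
whereas the process $T_n(\cdot)$ is independent of $\cF_K$. Hence, by \eqref{cf},
\begin{equation}\label{ccf}
\E\bigl[e^{\ii uL_KT_n(A_K)}\mid\cF_K\bigr]=\varphi_n(A_K,uL_K)
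\to\exp\bigl(-\tfrac{m-1}{2m}\sigma^2u^2\bigr)\qquad\text{a.s.}
\end{equation}
Taking expectations, we see that $L_KT_n(A_K)$ has the limit in \eqref{clt}. By
\eqref{freeze} and $L_n/L_K\to1$, so has $L_nS_n=Z_n^\chi/\sqrt{n^dZ_n}$.
\end{proof}

\begin{remark}\label{Rmix}
Since $K\to\infty$, \eqref{ccf} shows that \eqref{clt} also holds conditionally
on any event in $\bigcup_j\cF_j$ of positive probability. By approximation, the
convergence is mixing. The same then follows for Theorems \ref{T1} and \ref{T2},
as noted in \cite{Janson}.
\end{remark}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S:T12}

We prove the two theorems together. Let $d:=0$ in Theorem \ref{T1} and $d:=1$ in
Theorem \ref{T2}, and define a finite measure on the circle $|z|=\mh$ by
\begin{equation}\label{nu}
\nu:=\frac1{|1-\hmu(z)|^2}\arc\quad(d=0),\qquad
\nu:=\sum_{p=1}^q\frac m{|\hmu'(\gamma_p)|^2}\,\delta_{\gamma_p}\quad(d=1).
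\end{equation}
Given $0<R<m^{1/2}$, choose $\rho\in(\mh,r)$ so close to $\mh$ that $\rho R<1$
and there is no root with $\mh<|z|\le\rho$. Let
\[
Q_n(F):=n^{-d}\sum_{\ell=0}^nm^{-\ell}|c_\ell(F)|^2,\qquad n\ge1.
\]

\begin{lemma}\label{LQ}
If $F$ is analytic in $|z|<r$ and $F(1/m)=0$, then
\[
Q_n(F)\le C\norm F_\rho^2\qquad\text{and}\qquad Q_n(F)\to\int|F|^2\dd\nu .
\]
\end{lemma}

\begin{proof}
If $d=0$, then $F/(1-\hmu)$ is analytic on $|z|\le\rho$. By Parseval's formula,
$Q_n(F)$ increases to $\int|F|^2\dd\nu\le C\norm F_\rho^2$.

If $d=1$, the root $1/m$ contributes nothing to \eqref{res}, and thus
\[
m^{-\ell/2}c_\ell(F)=\sum_{p=1}^q\frac{F(\gamma_p)}{\gamma_p\hmu'(\gamma_p)}\,
\omega_p^\ell+O\bigl((\rho m^{1/2})^{-\ell}\norm F_\rho\bigr),
\]
where the numbers $\omega_p:=(m^{1/2}\gamma_p)^{-1}$ are distinct and of modulus
one. The right-hand side is $O(\norm F_\rho)$, which gives the bound. The limit
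follows by squaring and averaging, because the error term tends to $0$ and
$n^{-1}\sum_{\ell=0}^n(\omega_p\bar\omega_{p'})^\ell\to\one{p=p'}$.
\end{proof}

Let $(a_k)$ be a finite real sequence and put $h:=\sum_ka_kh_k$. By \eqref{key}
and \eqref{W},
\begin{equation}\label{dec}
\sum_ka_kX_{n,k}=c_n(hW)=c_n(h)+Z_n^\chi,\qquad
\chi(\ell):=c_\ell(hD).
\end{equation}
Each $\chi(\ell)$ is a finite linear combination of the variables $N_k-\mu_k$, so
it is centred. By \eqref{hk}, Lemma \ref{LQ} applies to both $h$ and $hD$.

The deterministic term in \eqref{dec} is negligible, since the convergence of
$Q_n(h)$ implies
\begin{equation}\label{small}
\frac{c_n(h)^2}{n^dm^n}=Q_n(h)-(1-1/n)^dQ_{n-1}(h)\to0,
\end{equation}
while $m^n/Z_n$ converges a.s. For the random term, note that
$\norm D_\rho\le\hXi(r)+\hmu(r)\in L^2$. Hence $\sup_nQ_n(hD)$ is integrable, and
$\E Q_n(hD)\to\int|h|^2\Sigma\dd\nu$ by dominated convergence. Lemma \ref{LCLT}
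now gives
\begin{equation}\label{lim}
(n^dZ_n)^{-1/2}\sum_ka_kX_{n,k}\dto
N\Bigl(0,\frac{m-1}m\int|h|^2\Sigma\dd\nu\Bigr).
\end{equation}
By \eqref{nu}, this variance is \eqref{var1} for $d=0$ and \eqref{var2} for
$d=1$. The Cram\'er--Wold device yields convergence of the finite-dimensional
distributions.

For convergence in $\ell^2_R$, it remains to show tightness. By \eqref{dec} with
$h=h_k$, together with \eqref{wald}, \eqref{EB}, Lemma \ref{LQ} and \eqref{hk},
\[
\E X_{n,k}^2\le n^dm^n\bigl(Q_n(h_k)+\E Q_n(h_kD)\bigr)\le Cn^dm^n\rho^{2k}.
\]
Take $R<R'<1/\rho$. Then $(n^dm^n)^{-1/2}\vec X_n$ is bounded in
$L^2(\ell^2_{R'})$, so $(n^dZ_n)^{-1/2}\vec X_n$ is bounded in probability in
$\ell^2_{R'}$. Balls in $\ell^2_{R'}$ are compact in $\ell^2_R$, and tightness
follows.

Finally, if $k\ge1$, then $h_k$ has no zero on $|z|=\mh$. By \eqref{lim},
$\zeta_k$ is therefore degenerate exactly when $\Sigma=0$ $\nu$-a.e. For $d=1$,
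this says that every $\hXi(\gamma_p)$ is deterministic. For $d=0$, it says that
$\Xi$ is deterministic, since by Parseval's formula the average of $\Sigma$ over
the circle is $\sum_km^{-k}\Var N_k$. \qed

\section{Proof of Theorem \ref{T3}}\label{S:T3}

Choose $\rho\in(\gs,\mh)$ such that the only roots in $|z|\le\rho$ are
$1/m,\gamma_1,\dots,\gamma_q$, and define
\begin{equation}\label{U}
U_p:=\frac{W(\gamma_p)}{\gamma_p(1-\gamma_p)\hmu'(\gamma_p)}.
\end{equation}
Lemma \ref{Lres} with $F=h_kW$ gives, using \eqref{key} and \eqref{hk},
\[
\Bigl|X_{n,k}-\sum_{p=1}^q\gamma_p^{-n}U_p(\gamma_p^k-m^{-k})\Bigr|
\le C\rho^{k-n}\norm W_\rho .
\]
Multiply by $\gs^n$, and note that $\gs/\gamma_p=\bar\gamma_p/|\gamma_p|$ and
$\rho R<1$. It follows that the left-hand side of \eqref{osc} has
$\ell^2_R$-norm at most $C(\gs/\rho)^n\norm W_\rho$. Since $\norm W_\rho\in L^2$,
this tends to $0$ a.s.\ and in $L^2$.

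Both \eqref{EU} and the criterion for degeneracy are immediate from \eqref{U} and
\eqref{momW}. The vectors $\vec u_p$ are linearly independent because the
geometric sequences with the distinct ratios $\gamma_1,\dots,\gamma_q,1/m$ are.
\qed

\section{Random characteristics}\label{S:char}

The extensions in \cite[Section 11]{Janson} need no new argument. Let a life now
consist of $\Xi$ and a random sequence $\chi$, possibly dependent on $\Xi$; this
changes nothing in the proofs above. Assume that $\E\chi(k)^2\le CR_2^{2k}$ for
some $0<R_2<m^{1/2}$, and decrease $r$ if necessary so that $r\le1/R_2$. Put
$\tilde\chi:=\chi-\E\chi$ and
\[
\Lambda(z):=\sum_kz^k\E\chi(k),\qquad\lambda:=\frac{m-1}m\Lambda(1/m),\qquad
h(z):=\Lambda(z)-\frac\lambda{1-z}.
\]

\begin{theorem}
\textup{(i)} For any value of $\gs$, $Z_n^{\tilde\chi}/\sqrt{Z_n}$ converges in
distribution to a centred normal variable with variance
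$\frac{m-1}m\sum_km^{-k}\Var\chi(k)$.

\textup{(ii)} If $\gs>\mh$, then $(Z_n^\chi-\lambda Z_n)/\sqrt{Z_n}$ converges in
distribution to a centred normal variable with variance
\[
\frac{m-1}m\oint_{|z|=\mh}
\E\Bigl|\sum_k\tilde\chi(k)z^k+\frac{h(z)D(z)}{1-\hmu(z)}\Bigr|^2\arc .
\]
\end{theorem}

\begin{proof}
Part (i) is Lemma \ref{LCLT} with $d=0$. For (ii), note that $h$ is analytic in
$|z|<r$ with $h(1/m)=0$. As in \eqref{dec},
\[
Z_n^\chi-\lambda Z_n=Z_n^{\tilde\chi}+c_n(hW)=c_n(h)+Z_n^\psi,\qquad
\psi(\ell):=\tilde\chi(\ell)+c_\ell(hD).
\]
Here $c_n(h)=o(m^{n/2})$ as in \eqref{small}, and
$\E\sum_\ell m^{-\ell}\psi(\ell)^2<\infty$ by Lemma \ref{LQ} and the assumption on
$\chi$. Apply Lemma \ref{LCLT} to $\psi$ with $d=0$, and evaluate the variance by
Parseval's formula.
\end{proof}

\end{document}
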